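\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Finite-range Gibbs steady states of interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a translation invariant particle system with local rates on $\Z^d$. We ask whether the rates reveal if it has a stationary Gibbs measure with an interaction of finite, but unspecified, range. For positive-rate spin systems with at most three states, and for unconstrained two-state lattice gases, we prove that such an interaction cannot reach beyond the convex hull of the neighborhood of the rates. The question is then decidable. This bound fails with four states. For general alphabets the question is undecidable in every dimension $d\geq2$, even for strictly positive nearest-neighbor rates. For a given interaction there is a finite criterion, which contains the characterization of stationary Bernoulli measures conjectured by Marcovici and Taati. As an application, the Katz--Lebowitz--Spohn driven lattice gas in $d\geq2$ has no finite-range Gibbs steady state at any nonzero coupling and field. The proofs isolate the terms of largest span in the balance equation and, for undecidability, use a solvable dynamics on ribbons of Wang tiles.
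\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The stationary measures of an irreversible particle system are rarely explicit. The simplest exceptions are Bernoulli measures and, more generally, Gibbs measures with a finite-range interaction. Such a measure gives access to the entropy method and to results on convergence to equilibrium \cite{Kunsch,Asselah,JK,MT}. On the other hand, driven systems such as the lattice gas of Katz, Lebowitz and Spohn \cite{KLS} are expected to have long-range correlations \cite{GLMS}. It is therefore natural to look for a test that recognizes the exceptions.

On $\Z$, Fredes and Marckert \cite{FM} gave algebraic criteria for the invariance of a Markov law of prescribed memory. In higher dimensions, Marcovici and Taati \cite{MT} recently showed that no algorithm recognizes the positive-rate probabilistic cellular automata with a stationary Bernoulli measure. They conjectured that in continuous time, by contrast, the positive-rate systems with this property have a finitary characterization in every dimension. They regard these systems as a test case for the larger family with a stationary Gibbs measure. We study the problem for that family.

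\begin{question}\label{q}
Given the rates of an interacting particle system on $\Z^d$, can one decide whether it has a stationary Bernoulli measure? Can one decide whether it has a stationary Gibbs measure for some interaction of finite range?
\end{question}

The first part has a positive answer, as conjectured, and it is the easy part. The difficulty in the second part is that the range is unknown, so that infinitely many families of candidates have to be excluded. We show that for small alphabets the range is bounded by that of the rates, and we find the exact alphabet size at which this bound breaks down. For general alphabets and $d\ge2$, we show that the answer is negative.

\subsection{Model and results}
Let $\Sigma$ be a finite alphabet and $\Omega=\Sigma^{\Z^d}$. We write $(\tau_x\eta)_y=\eta_{x+y}$, and $e_1,\dots,e_d$ for the unit vectors. A function on $\Omega$ is \emph{local} if it depends on finitely many sites. For finite $T\subset\Z^d$ and $\zeta\in\Sigma^T$, let $\eta^\zeta$ be the configuration $\eta$ with $\eta_T$ replaced by $\zeta$. For a single site we write $\eta^{x\to\sigma}$.

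A \emph{particle system} consists of a finite set $N=-N$ containing $0$, a finite collection $\T$ of nonempty finite subsets of $\Z^d$, and rates $c_T(\eta,\zeta)\geq0$ for $T\in\T$ and $\zeta\in\Sigma^T$. The rate $c_T(\eta,\zeta)$ depends on $\eta$ only through the sites in $T+N$. It vanishes unless $\zeta_y\neq\eta_y$ for all $y\in T$. The generator is
\[
L=\sum_{x\in\Z^d}L_x,\qquad L_0f(\eta)=\sum_{T\in\T}\sum_{\zeta\in\Sigma^T}c_T(\eta,\zeta)\bigl(f(\eta^\zeta)-f(\eta)\bigr),
\]
where $L_x$ is the translate of $L_0$ by $x$. We assume $L\neq0$. Two classes will play a role:
\begin{itemize}
\item (positive-rate spin systems) $\T=\{\{0\}\}$, and the rate $c(\eta,\sigma)$ is strictly positive for all $\sigma\neq\eta_0$. These are the systems of \cite{MT}.
\item (unconstrained systems) For all $T\in\T$ and $\omega,\zeta\in\Sigma^T$, the function $c_T(\cdot,\zeta)$ is either identically zero or strictly positive on $\{\eta_T=\omega\}$. This includes exclusion processes with positive speed change, even totally asymmetric ones.
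\end{itemize}

\begin{definition}\label{def:gibbs}
A local function $\phi$ defines the formal Hamiltonian $H=\sum_x\phi\circ\tau_x$. The difference $H(\eta')-H(\eta)$ is a finite sum whenever $\eta$ and $\eta'$ differ at finitely many sites. A probability measure $\mu$ is a \emph{Gibbs measure} for $\phi$ if, for every finite $V$ and every sufficiently large finite $\Lambda\supset V$,
\begin{equation}\label{eq:gibbs}
\mu(\eta'_\Lambda)=e^{H(\eta)-H(\eta')}\mu(\eta_\Lambda)\qquad\text{whenever }\eta=\eta'\text{ off }V.
\end{equation}
Here $\mu(\eta_\Lambda)$ is the probability of the cylinder. A \emph{finite-range Gibbs measure} is a Gibbs measure for some local $\phi$.
\end{definition}

Condition \eqref{eq:gibbs} is a form of the DLR equations. It forces all cylinders to have positive probability. We do not assume that $\mu$ is translation invariant.

Set $\partial_x^\sigma f(\eta)=f(\eta^{x\to\sigma})-f(\eta)$. The true range of the interaction is recorded by the finite symmetric set
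\[
S=\bigl\{y\neq0:\ \partial_0^\sigma\partial_y^{\sigma'}H\not\equiv0\text{ for some }\sigma,\sigma'\in\Sigma\bigr\}.
\]
Thus $\partial_x^\sigma H$ depends only on the sites in $x+(S\cup\{0\})$. The \emph{balance function} is $g=\sum_{T\in\T}g_T$, where
\begin{equation}\label{eq:g}
g_T(\eta)=\sum_{\zeta\in\Sigma^T}\Bigl(c_T(\eta^\zeta,\eta_T)\,e^{H(\eta)-H(\eta^\zeta)}-c_T(\eta,\zeta)\Bigr).
\end{equation}
The function $g_T$ depends only on the sites in $T+(N\cup S)$. Fix a box $W$ containing all these sets. Fix also a symbol $o\in\Sigma$, and let $\oo$ be the constant configuration $o$.

We begin with the case of a given interaction.

\begin{theorem}\label{thm:criterion}
For any particle system and any local function $\phi$, the following are equivalent.
\begin{enumerate}
\item Some Gibbs measure for $\phi$ is stationary.
\item Some translation invariant Gibbs measure for $\phi$ is stationary.
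\item We have $\sum_{x\in W-W}g(\tau_x\eta)=0$ for each of the finitely many $\eta$ that equal $o$ off $W$.
\item There are local functions $f_1,\dots,f_d$ with $g=\sum_{i=1}^d(f_i\circ\tau_{e_i}-f_i)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Conjecture of \cite{MT}]\label{cor:MT}
In any dimension, the Bernoulli measure with marginal $\nu$ is stationary for a positive-rate spin system if and only if $\nu>0$ and the finitely many equations (3) hold for
\[
g(\eta)=\sum_{\sigma\neq\eta_0}\Bigl(c(\eta^{0\to\sigma},\eta_0)\frac{\nu(\sigma)}{\nu(\eta_0)}-c(\eta,\sigma)\Bigr).
\]
For rational rates, it is decidable whether such a $\nu$ exists.
\end{corollary}

Our first main theorem bounds the range of an unknown interaction.

\begin{theorem}\label{thm:rigid}
Let $d\geq1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $|\Sigma|=2$ and the system is unconstrained;
\item[(b)] $|\Sigma|=3$ and the system is a positive-rate spin system.
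\end{enumerate}
If a Gibbs measure for a local function $\phi$ is stationary, then $S\subset\conv(N)$.

Consequently, for systems in these classes with rational rates, it is decidable whether a stationary finite-range Gibbs measure exists.
\end{theorem}

Case (a) contains all two-state positive-rate spin systems. The number three in case (b) cannot be increased.

\begin{proposition}\label{prop:four}
For every $d\geq1$ there is a four-state positive-rate spin system with $N=\{0,\pm e_1\}$ that has a stationary finite-range Gibbs measure with $2e_1\in S$.
\end{proposition}

Our second main theorem shows that for general alphabets no test exists.

\begin{theorem}\label{thm:undec}
Fix $d\geq2$. No algorithm decides whether a positive-rate spin system on $\Z^d$, with rational rates and $N=\{0,\pm e_1,\dots,\pm e_d\}$, has a stationary finite-range Gibbs measure. This remains true for systems that are known to be ergodic.
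\end{theorem}

\begin{remark}
For each fixed bound on the range the problem is decidable, by Theorem \ref{thm:criterion}. Hence, in the setting of Theorem \ref{thm:undec}, the range of a Gibbs steady state is not bounded by any computable function of the rates. The alphabet is part of the input in that theorem. We do not know whether the problem is decidable for $d=1$ and general alphabets, or for $d\geq2$ and exactly four states.
\end{remark}

Finally, we apply Theorem \ref{thm:rigid} to the driven lattice gas of \cite{KLS}. Let $\Sigma=\{0,1\}$ and $U=-J\sum_{x}\sum_{i}\eta_x\eta_{x+e_i}$. A particle at $x$ jumps to an empty nearest neighbor $y$ at rate
\begin{equation}\label{eq:KLS}
\psi\bigl(\Delta U-E\,(y-x)\cdot e_1\bigr),
\end{equation}
where $\Delta U$ is the change of $U$ caused by the jump. The function $\psi$ is positive and satisfies $\psi(-t)=e^t\psi(t)$. The Metropolis, heat-bath and exponential rates are all of this form.

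\begin{theorem}\label{thm:KLS}
Let $d\geq2$, $J\neq0$ and $E\neq0$. For every such $\psi$, the system \eqref{eq:KLS} has no stationary finite-range Gibbs measure.
\end{theorem}

When $J=0$ the Bernoulli measures are stationary, and when $E=0$ the Ising measures are. The theorem says nothing about interactions of infinite range.

\subsection{Comparison with related results}
Theorem \ref{thm:criterion} is close to known results, and we regard it mainly as a tool. Conditions that compare the rates with their time reversal go back to K\"unsch \cite{Kunsch}; see also \cite{JK}. Telescoping identities of the form (4) are the usual way to verify stationarity, as in \cite{KLS}. Besides Markov laws on $\Z$, the paper \cite{FM} gives algebraic conditions for product measures on $\Z^d$, which overlap with Corollary \ref{cor:MT}. We include a complete proof in the form that we need.

The main contributions are Theorems \ref{thm:rigid} and \ref{thm:undec}. In \cite{FM}, Markov laws of every memory are excluded for particular one-dimensional models, namely the voter model and the contact process. Theorem \ref{thm:rigid} gives a bound on the range that is uniform over whole classes of models, in all dimensions.

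The undecidability theorem of \cite{MT} concerns synchronous updating and Bernoulli measures. In continuous time that problem is decidable, so Theorem \ref{thm:undec} needs a different mechanism, which is the unbounded range. The use of paths in tilings to prove undecidability for cellular automata is due to Kari \cite{Kari}, and we rely on the ribbon theorem of \cite{AKKRS}. Along a ribbon, our stationary measure is governed by the ascents of a random permutation, a classical one-dependent process \cite{BDF}.

\subsection{Outline of the paper}
Section \ref{sec:back} collects the background. Section \ref{sec:crit} proves Theorem \ref{thm:criterion} and Corollary \ref{cor:MT}, and Section \ref{sec:rigid} proves Theorem \ref{thm:rigid} and Proposition \ref{prop:four}. Theorems \ref{thm:undec} and \ref{thm:KLS} are proved in Sections \ref{sec:undec} and \ref{sec:KLS}. Appendix \ref{app:div} characterizes discrete divergences. Appendix \ref{app:ribbon} computes the stationary measure of the ribbon dynamics.

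\section{Proofs of the main theorems}

\subsection{Background}\label{sec:back}
A probability measure $\mu$ is stationary if and only if $\int Lf\dd\mu=0$ for all local $f$ \cite[Chapter I]{Liggett}. By Tarski's theorem \cite{Tarski}, it is decidable whether a finite system of polynomial equations and inequalities with rational coefficients has a real solution.

A \emph{pattern} $p$ is a map from a finite set $\dom p\subset\Z^d$ to $\Sigma\setminus\{o\}$. Let $\one_p(\eta)$ be the indicator that $\eta$ agrees with $p$ on $\dom p$. Let $p+x$ be the translate of $p$, so that $\one_p\circ\tau_x=\one_{p+x}$. The functions $\one_p$ with $\dom p\subset W$ form a basis of the functions of $\eta_W$. Hence every local $f$ has a unique finite expansion $f=\sum_p\widehat f(p)\one_p$.

A configuration is \emph{finite} if it equals $o$ at all but finitely many sites. A \emph{divergence} is a function $\sum_i(f_i\circ\tau_{e_i}-f_i)$ with all $f_i$ local.

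\begin{proposition}\label{prop:div}
Let $g$ be a function of $\eta_W$, where $W$ is a box. Suppose that
\[
\sum_{x\in\Z^d}\bigl(g(\tau_x\eta)-g(\oo)\bigr)=0
\]
for every $\eta$ that equals $o$ off $W$. Then $g-g(\oo)$ is a divergence.

Conversely, if $g$ is a divergence, then $g(\oo)=0$ and
\begin{align}
\sum_{x\in\Z^d}g(\tau_x\eta)&=0&&\text{for every finite }\eta,\label{eq:finite}\\
\sum_{x\in\Z^d}\partial_y^\sigma\partial_z^{\sigma'}(g\circ\tau_x)&\equiv0&&\text{for all }y\neq z\text{ and }\sigma,\sigma'\in\Sigma.\label{eq:mixed}
\end{align}
\end{proposition}

This is proved in Appendix \ref{app:div}.

A \emph{Wang tile} is a unit square with colored edges. Given a finite set $\mathcal K$ of Wang tiles, a \emph{ribbon} is a sequence of distinct sites $y_0,y_1,\dots$ of $\Z^2$, each carrying a tile of $\mathcal K$, such that consecutive sites are nearest neighbors and their tiles have the same color on the common edge. No condition is imposed on other pairs of tiles.

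\begin{theorem}[Adleman, Kari, Kari, Reishus and Sos\'ik \cite{AKKRS}]\label{thm:ribbon}
It is undecidable whether a given finite set of Wang tiles admits an infinite ribbon.
\end{theorem}

By K\"onig's lemma, an infinite ribbon exists if and only if there are ribbons of every finite length. In particular it does not matter whether one-sided or two-sided ribbons are meant.

We will also use Euler's formula \cite[Section 1.4]{Stanley}. If $\mathrm{asc}(\pi)$ is the number of ascents of a permutation $\pi\in\mathfrak S_m$, then
\begin{equation}\label{eq:euler}
1+\sum_{m\geq1}\frac{s^m}{m!}\sum_{\pi\in\mathfrak S_m}t^{\mathrm{asc}(\pi)}=\frac{t-1}{t-e^{(t-1)s}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:criterion} and Corollary \ref{cor:MT}}\label{sec:crit}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
For $\eta$ equal to $o$ off $W$ and $x\notin W-W$, we have $g(\tau_x\eta)=g(\oo)$. Taking $\eta=\oo$ in (3) gives $g(\oo)=0$. Hence (3) and (4) are equivalent by Proposition \ref{prop:div}. Clearly (2) implies (1). The remaining implications take two steps.

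\medskip\noindent\textbf{Step 1.} We show that if $g-\kappa$ is a divergence for a constant $\kappa$, then $\kappa=0$ and (2) holds. In particular (4) implies (2).

Identify configurations on the torus $(\Z/n\Z)^d$ with $n$-periodic configurations. Let $\mu_n$ be the probability measure on them proportional to $\exp(-\sum_{x\in[0,n)^d}\phi(\tau_x\eta))$. For large $n$ the rates define a Markov chain on the torus. By \eqref{eq:g}, the flow of $\mu_n$ into $\eta$ minus the flow out of $\eta$ equals
\[
\mu_n(\eta)\sum_{x\in[0,n)^d}g(\tau_x\eta)=\mu_n(\eta)\,\kappa n^d,
\]
since a divergence sums to zero over the torus. The sum of the net flows over all $\eta$ is zero, so $\kappa=0$ and $\mu_n$ is stationary for the chain.

Thus, for each local $f$, we have $\int Lf\dd\mu_n=0$ for all large $n$. Similarly, each instance of \eqref{eq:gibbs} holds for $\mu_n$ when $n$ is large. Any weak limit point of $(\mu_n)$ is therefore a stationary, translation invariant Gibbs measure for $\phi$.

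\medskip\noindent\textbf{Step 2.} We show that (1) implies (4). Let $\mu$ be a stationary Gibbs measure. By \eqref{eq:gibbs}, for $\omega,\zeta\in\Sigma^T$ and local $f$,
\[
\int_{\{\eta_T=\omega\}}c_T(\eta,\zeta)f(\eta^\zeta)\dd\mu=\int_{\{\eta_T=\zeta\}}c_T(\eta^\omega,\zeta)e^{H(\eta)-H(\eta^\omega)}f(\eta)\dd\mu.
\]
Summing over $T,\omega,\zeta$, and arguing in the same way at every $x$, gives
\[
\int L_xf\dd\mu=\int f\cdot(g\circ\tau_x)\dd\mu.
\]
Let $\Lambda$ be a large box around $W$, and let $X$ be the set of $x$ for which $x+W$ meets $\Lambda$. If $f$ depends only on $\eta_\Lambda$, then $Lf=\sum_{x\in X}L_xf$. Stationarity therefore gives
\begin{equation}\label{eq:cond}
\E_\mu\Bigl[\sum_{x\in X}g\circ\tau_x\Bigm|\eta_\Lambda\Bigr]=0
\end{equation}
for every value of $\eta_\Lambda$. Let $X^\circ=\{x:x+W\subset\Lambda\}$. For large $\Lambda$ we have $W-W\subset X^\circ$, so the terms with $x\notin X^\circ$ do not depend on the sites of $W$.

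Now let $\eta$ equal $o$ off $W$. For large $\Lambda$, the energy cost of replacing $\oo_\Lambda$ by $\eta_\Lambda$ does not depend on the sites outside $\Lambda$. By \eqref{eq:gibbs}, the conditional laws of those sites given $\eta_\Lambda$ and given $\oo_\Lambda$ coincide. So the terms with $x\notin X^\circ$ cancel when we subtract the two corresponding instances of \eqref{eq:cond}. This leaves
\[
\sum_{x\in X^\circ}\bigl(g(\tau_x\eta)-g(\oo)\bigr)=0.
\]
By Proposition \ref{prop:div}, $g-g(\oo)$ is a divergence, and $g(\oo)=0$ by Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MT}]
If $\nu(\sigma)=0$, then $L\one\{\eta_0=\sigma\}$ is almost surely positive under the Bernoulli measure, which is therefore not stationary. If $\nu>0$, the Bernoulli measure is the only Gibbs measure for $\phi=-\log\nu(\eta_0)$, and Theorem \ref{thm:criterion} applies. After clearing denominators, the equations (3) are polynomial in $\nu$. Tarski's theorem gives the last assertion.
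\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid} and Proposition \ref{prop:four}}\label{sec:rigid}

We first record a normal form for interactions.

\begin{lemma}\label{lem:normal}
Without changing any energy difference, $\phi$ can be replaced by a linear combination of functions $\one_p$ such that $0\in\dom p$ and any two distinct sites of $\dom p$ differ by an element of $S$.
\end{lemma}

\begin{proof}
Energy differences depend only on the numbers $\lambda_p=\sum_x\widehat\phi(p+x)$, one for each translation class of nonempty patterns. So we may keep one representative of each class, with $0\in\dom p$ and coefficient $\lambda_p$. Moreover,
\[
\lambda_p=\Bigl(\prod_{u\in\dom p}\partial_u^{p(u)}\Bigr)H(\oo).
\]
The operators in this product commute. If two distinct sites $u,u'\in\dom p$ have $u-u'\notin S$, the corresponding two operators annihilate $H$, and $\lambda_p=0$.
\end{proof}

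\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that a Gibbs measure for $\phi$ is stationary and that $S\not\subset\conv(N)$. By Theorem \ref{thm:criterion}, identity \eqref{eq:mixed} holds. We derive a contradiction in Steps 1 to 3, and prove decidability in Step 4.

\medskip\noindent\textbf{Step 1.} We choose $y,z$ so that only the terms of largest span survive in \eqref{eq:mixed}.

There is a linear functional $\ell$ on $\mathbb R^d$ with $\max_S\ell>\max_N\ell$. After a small perturbation, $\ell$ is injective on $\Z^d$. Let $r$ maximize $\ell$ on $S$, and put $R=\ell(r)$. Since $S$ and $N$ are symmetric and $0\in N$,
\[
R>0,\qquad|\ell|\leq R\text{ on }S,\qquad|\ell|<R\text{ on }N.
\]
Discard every $T$ with $c_T\equiv0$. Translating a set $T$ together with its rates changes neither $L$ nor the sum in \eqref{eq:mixed}. We may thus assume that $\ell$ attains its minimum on each $T$ at $0$. Let $v$ maximize $\ell$ on $\bigcup_{T\in\T}T$, and let $\T^*=\{T\in\T:v\in T\}$. Set
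\[
y=-r,\qquad z=v+r.
\]
The function $g_T\circ\tau_x$ depends only on sites $u$ with
\[
\ell(x)-R\leq\ell(u)\leq\ell(x)+\max_T\ell+R.
\]
This range contains both $y$ and $z$ only if $x=0$ and $T\in\T^*$. Hence \eqref{eq:mixed} becomes
\begin{equation}\label{eq:extreme}
\sum_{T\in\T^*}\partial_y^\sigma\partial_z^{\sigma'}g_T\equiv0.
\end{equation}
We will use three further facts, all obtained by comparing values of $\ell$.
\begin{enumerate}
\item[(i)] The sites $y$ and $z$ lie outside $T+N$, so the rates in $g_T$ do not depend on them.
\item[(ii)] The function $\partial_y^\sigma H$ depends only on site $0$ and on sites with $\ell<0$.
\item[(iii)] The function $\partial_z^{\sigma'}H$ depends only on site $v$ and on sites with $\ell>\ell(v)$.
\end{enumerate}

\medskip\noindent\textbf{Step 2.} Assume (a). Write $\eta^A$ for $\eta$ with all sites of $A$ flipped, and $\partial_uf(\eta)=f(\eta^{\{u\}})-f(\eta)$. Let $D_T(\eta)=H(\eta)-H(\eta^T)$, and set
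\[
\alpha=-\partial_0\partial_yH,\qquad\beta=-\partial_v\partial_zH.
\]
For $T\in\T^*$, all sites of $T$ satisfy $0\leq\ell\leq\ell(v)$. By (ii),
\[
\partial_yD_T(\eta)=\partial_yH(\eta)-\partial_yH(\eta^T)=\partial_yH(\eta)-\partial_yH(\eta^{\{0\}})=\alpha(\eta).
\]
In the same way $\partial_zD_T=\beta$. Also $\alpha$ does not depend on site $z$, so flipping both $y$ and $z$ adds $\alpha+\beta$ to $D_T$. Using (i), we can write \eqref{eq:extreme} as
\begin{equation}\label{eq:product}
\bigl(e^{\alpha(\eta)}-1\bigr)\bigl(e^{\beta(\eta)}-1\bigr)\sum_{T\in\T^*}c_T(\eta^T,\eta_T)\,e^{D_T(\eta)}=0\qquad\text{for all }\eta.
\end{equation}

Flipping site $0$ only changes the sign of $\alpha$. By (ii), whether $\alpha\neq0$ is therefore determined by the sites with $\ell<0$. Since $-r\in S$, these sites can be chosen so that $\alpha\neq0$. Likewise the sites with $\ell>\ell(v)$ can be chosen so that $\beta\neq0$.

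Finally, fix $T\in\T^*$. The system is unconstrained and $c_T\not\equiv0$, so we can choose $\eta_T$ such that $c_T(\eta^T,\eta_T)>0$ whatever the other sites are. These three choices concern disjoint sets of sites. Together they make all three factors in \eqref{eq:product} nonzero, a contradiction.

\medskip\noindent\textbf{Step 3.} Assume (b), so that $v=0$. For $a\in\Sigma$ put
\[
A_a=\exp\bigl(-\partial_y^\sigma H(\eta^{0\to a})\bigr),\qquad B_a=\exp\bigl(-\partial_z^{\sigma'}H(\eta^{0\to a})\bigr).
\]
By (ii) and (iii), $A$ depends only on $\sigma$ and the sites with $\ell<0$, and $B$ only on $\sigma'$ and the sites with $\ell>0$. Since $\pm r\in S$, we can fix all of these so that neither $a\mapsto A_a$ nor $a\mapsto B_a$ is constant.

Let $\eta_0=a$. Setting site $y$ to $\sigma$ multiplies $e^{H(\eta)-H(\eta^{0\to b})}$ by $A_b/A_a$. Setting site $z$ to $\sigma'$ multiplies it by $B_b/B_a$, and doing both multiplies it by the product. So \eqref{eq:extreme} reads
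\[
\sum_{b\neq a}\gamma_{ab}P_{ab}=0\quad\text{for each }a,\qquad P_{ab}=(A_b-A_a)(B_b-B_a),
\]
with coefficients $\gamma_{ab}>0$.

Label the symbols $1,2,3$, and note that $P$ is symmetric. Suppose $P_{12}\neq0$. The equations for $a=1$ and $a=2$ show that $P_{13}$ and $P_{23}$ both have the sign opposite to $P_{12}$. This contradicts the equation for $a=3$. By symmetry all $P_{ab}$ vanish, so each of the three pairs of symbols has equal $A$-values or equal $B$-values. Two of the pairs are of the same kind. Then $A$ or $B$ is constant, a contradiction.

\medskip\noindent\textbf{Step 4.} We have shown that $S\subset\conv(N)$. By Lemma \ref{lem:normal}, it suffices to consider $\phi=\sum_p\lambda_p\one_p$, where $p$ runs over the finitely many patterns with $\dom p\subset\conv(N)$. One box $W$ serves for all these $\phi$. The equations (3) of Theorem \ref{thm:criterion} are then Laurent polynomial equations, with rational coefficients, in the positive unknowns $e^{\lambda_p}$. Their solvability is decidable by Tarski's theorem.
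\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Let $\Sigma=\{\mathsf A,\mathsf B\}\times\{\pm1\}$, so that each site $x$ has a type and a sign $s_x$. Define
\[
F_x=\tfrac14\,s_{x-e_1}s_xs_{x+e_1}\,\one\{\text{the types at }x-e_1,\,x,\,x+e_1\text{ are }\mathsf A,\mathsf A,\mathsf B\}.
\]
At rate one, site $0$ is resampled and takes the value $\sigma$ with probability $\frac14(1+3F_0(\eta^{0\to\sigma}))$. These numbers are positive, and they sum to one because $F_0$ is odd in $s_0$. This defines a positive-rate spin system with $N=\{0,\pm e_1\}$.

Take $\phi=-\log(1+F_0)$. Two occurrences of the word $\mathsf{AAB}$ cannot overlap, so at most one of $F_{-e_1},F_0,F_{e_1}$ is nonzero. Hence
\[
e^{H(\eta)-H(\eta^{0\to\sigma})}=\frac{Q(\eta^{0\to\sigma})}{Q(\eta)},\qquad Q=1+F_{-e_1}+F_0+F_{e_1}.
\]
The average of $Q(\eta^{0\to\sigma})$ over $\sigma$ is $1$. Therefore
\[
g=\frac{1+3F_0}{Q}-1=\frac{2F_0-F_{-e_1}-F_{e_1}}{Q}=2h-h\circ\tau_{-e_1}-h\circ\tau_{e_1},\qquad h=\frac{F_0}{1+F_0}.
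\]
This is a divergence, so some Gibbs measure for $\phi$ is stationary.

The only term of $H$ that involves both $-e_1$ and $e_1$ is $-\log(1+F_0)$. When $F_0\neq0$, its mixed difference under flipping these two signs is $\pm2\log\frac53\neq0$. Thus $2e_1\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:undec}}\label{sec:undec}

We associate a spin system with each finite set $\mathcal K$ of Wang tiles. A \emph{directed tile} is a tile of $\mathcal K$ together with two distinct vectors $\mathrm{in},\mathrm{out}\in\{\pm e_1,\pm e_2\}$. Let $\Theta$ consist of all directed tiles and one extra \emph{blank} symbol. The alphabet is $\Sigma=\Theta\times\{\pm1\}^2$, and we write $\eta_x=(\theta_x,a_x,b_x)$.

There is a \emph{link} $y\to x$ if $\theta_y$ and $\theta_x$ are not blank,
\[
x=y+\mathrm{out}(\theta_y),\qquad y=x+\mathrm{in}(\theta_x),
\]
and the two Wang tiles have the same color on their common edge. Each site has at most one incoming and at most one outgoing link. So the connected components of the graph of links are paths or cycles, each lying in a plane parallel to $e_1$ and $e_2$. A component with $m$ sites carries a ribbon of $m$ tiles.

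\begin{definition}\label{def:dyn}
In the \emph{ribbon dynamics}, each site $x$ is resampled at rate one and takes the value $\sigma$ with probability $|\Sigma|^{-1}\bigl(1+\frac12G_x(\eta^{x\to\sigma})\bigr)$. Here $G_x=b_ya_x$ if there is a link $y\to x$, and $G_x=0$ if $x$ has no incoming link.
\end{definition}

These probabilities sum to one because $G_x$ is odd in $a_x$. They are rational and strictly positive, and they depend only on the nearest neighbors of $x$.

Let $(t_x)$ be independent random variables with a common continuous law. For a finite connected set $C$ of linked sites, define
\begin{equation}\label{eq:ZC}
Z_C(\eta)=\E\prod_{\substack{y\to x\\ y,x\in C}}\Bigl(1+\tfrac12\,b_ya_x\one\{t_y<t_x\}\Bigr)>0.
\end{equation}

\begin{proposition}\label{prop:law}
The ribbon dynamics is ergodic. For every finite $\Lambda$, its stationary measure satisfies
\begin{equation}\label{eq:law}
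\mu(\eta_\Lambda)=|\Sigma|^{-|\Lambda|}\prod_CZ_C(\eta),
\end{equation}
where $C$ runs over the components of the graph of links restricted to $\Lambda$.
\end{proposition}

This is proved in Appendix \ref{app:ribbon}.

\begin{proof}[Proof of Theorem \ref{thm:undec}]
The ribbon dynamics is computable from $\mathcal K$, and $\mu$ is its only stationary measure. By Theorem \ref{thm:ribbon}, it suffices to show that $\mu$ is a finite-range Gibbs measure if and only if $\mathcal K$ has no infinite ribbon.

\medskip\noindent\textbf{Step 1.} Suppose there is no infinite ribbon. Then the sizes of the components are bounded, uniformly over all configurations. If $C(\eta)$ denotes the component of the origin, then
\[
\phi(\eta)=-\frac{\log Z_{C(\eta)}(\eta)}{|C(\eta)|}
\]
is a local function, and formally $H=-\sum_C\log Z_C$.

A modification in a finite set $V$ affects only the components that meet $V+N$. For large $\Lambda$ these are contained in $\Lambda$, both before and after the modification. Hence \eqref{eq:law} gives \eqref{eq:gibbs}, and $\mu$ is a Gibbs measure for $\phi$.

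\medskip\noindent\textbf{Step 2.} Suppose there is an infinite ribbon $y_0,y_1,\dots$, which we place in the plane spanned by $e_1$ and $e_2$. Give its tiles directions so that $y_{j-1}\to y_j$ for all $j\geq1$. Let $\eta^{(n)}$ have these directed tiles at $y_0,\dots,y_n$, blanks elsewhere, and all signs equal to $+1$. Let $\widetilde\eta^{(n)}$ be obtained from $\eta^{(n)}$ by making the tile at $y_0$ blank. By \eqref{eq:law}, for large $\Lambda$,
\begin{equation}\label{eq:ratio}
\frac{\mu(\eta^{(n)}_\Lambda)}{\mu(\widetilde\eta^{(n)}_\Lambda)}=\frac{Z_n}{Z_{n-1}},\qquad Z_n:=\E\prod_{j=1}^n\Bigl(1+\tfrac12\one\{t_{y_{j-1}}<t_{y_j}\}\Bigr).
\end{equation}

Assume that $\mu$ is a Gibbs measure for some local function. Then the left side of \eqref{eq:ratio} is determined by the restriction of $\eta^{(n)}$ to a fixed finite neighborhood of $y_0$. The sites $y_j$ are distinct, so this restriction is the same for all large $n$. It follows that $Z_n/Z_{n-1}$ is eventually constant, and $\sum_nZ_ns^n$ is a rational function.

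On the other hand, $Z_n$ is the average of $(3/2)^{\mathrm{asc}(\pi)}$ over $\pi\in\mathfrak S_{n+1}$. By \eqref{eq:euler},
\[
1+\sum_{n\geq0}Z_ns^{n+1}=\frac1{3-2e^{s/2}}.
\]
This function has infinitely many poles, so it is not rational. Hence $\mu$ is not a finite-range Gibbs measure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:KLS}}\label{sec:KLS}

We need an elementary fact.

\begin{lemma}\label{lem:affine}
Let $J\neq0$. A positive sequence $u(m)$ and the sequence $e^{Jm}u(m)$ cannot both be affine on the same four consecutive integers.
\end{lemma}

\begin{proof}
Let $u(m)=\alpha+\beta m$ and $\lambda=e^J$. The forward second difference of $\lambda^mu(m)$ is
\[
\lambda^m\bigl((\lambda-1)^2(\alpha+\beta m)+2\beta\lambda(\lambda-1)\bigr).
\]
If it vanishes at two values of $m$, then $\beta=0$, and then $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KLS}]
The system is unconstrained, with $\T=\{\{0,e_i\}:1\le i\le d\}$ and $N=\{0,\pm e_1,\dots,\pm e_d\}$. Suppose that a finite-range Gibbs measure is stationary. The only lattice points of $\conv(N)$ are those of $N$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:normal} with $o=0$, we may take
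\[
H=-\sum_x\sum_{i=1}^dK_i\eta_x\eta_{x+e_i}-h\sum_x\eta_x.
\]
The field $h$ plays no role, because the number of particles is conserved.

\medskip\noindent\textbf{Step 1.} We show that $K_2=J$. Apply \eqref{eq:finite} to the configuration with two particles, at $0$ and $2e_2$.

A jump by a vector $u$ that does not make the particles adjacent contributes $\psi(E\,u\cdot e_1)-\psi(-E\,u\cdot e_1)$. These contributions sum to zero. Each of the two jumps onto $e_2$ contributes $\psi(J)e^{K_2}-\psi(-J)=\psi(J)(e^{K_2}-e^J)$. Hence $K_2=J$.

\medskip\noindent\textbf{Step 2.} We derive a second-difference equation. Let $\{i,j\}=\{1,2\}$, and put $E_1=E$ and $E_2=0$. The only bond whose balance function can depend on both $-e_i$ and $2e_i$ is $\{0,e_i\}$. By \eqref{eq:mixed}, the mixed difference of $g_{\{0,e_i\}}$ in these two sites vanishes.

Set
\[
k=\eta_{-e_i}-\eta_{2e_i},\qquad m=\eta_{e_j}+\eta_{-e_j}-\eta_{e_i+e_j}-\eta_{e_i-e_j},
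\]
and let all other neighbors of the bond be empty. Then $m$ can take any value in $\{-2,\dots,2\}$. If $\eta_0=1$ and $\eta_{e_i}=0$, the jump changes $U$ by $J(k+m)$ and changes $H$ by $K_ik+K_jm$. Using $\psi(-t)=e^t\psi(t)$, we obtain
\begin{equation}\label{eq:bond}
g_{\{0,e_i\}}=\psi\bigl(J(k+m)-E_i\bigr)\Bigl(e^{(J-K_i)k+(J-K_j)m-E_i}-1\Bigr).
\end{equation}
The vanishing of the mixed difference says that, for each $m$, this expression is affine in $k\in\{-1,0,1\}$.

\medskip\noindent\textbf{Step 3.} We show that $K_1=J$. Take $i=2$ and suppose that $K_1\neq J$. Since $K_2=J$, the second factor in \eqref{eq:bond} does not depend on $k$, and it is nonzero for $m\neq0$. The cases $m=1,2$ show that $n\mapsto\psi(Jn)$ is affine on $\{0,1,2,3\}$. The cases $m=-1,-2$ show the same for $n\mapsto\psi(-Jn)=e^{Jn}\psi(Jn)$. This contradicts Lemma \ref{lem:affine}.

\medskip\noindent\textbf{Step 4.} Take $i=1$. Now $K_1=K_2=J$, so the second factor in \eqref{eq:bond} is $e^{-E}-1\neq0$. Hence $u(n)=\psi(Jn-E)$ is affine on $\{-3,\dots,3\}$.

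If instead $\eta_0=0$ and $\eta_{e_1}=1$, the same computation gives
\[
g_{\{0,e_1\}}=\psi\bigl(-J(k+m)+E\bigr)\bigl(e^E-1\bigr).
\]
Hence $\psi(-Jn+E)=e^{-E}e^{Jn}u(n)$ is also affine on $\{-3,\dots,3\}$. This contradicts Lemma \ref{lem:affine} and completes the proof.
\end{proof}

\appendix

\section{Discrete divergences}\label{app:div}

\begin{proof}[Proof of Proposition \ref{prop:div}]
Write $g-g(\oo)=\sum_{p\neq\emptyset}\widehat g(p)\one_p$, where only patterns inside $W$ occur. For finite $\eta$,
\[
\sum_x\bigl(g(\tau_x\eta)-g(\oo)\bigr)=\sum_{p\neq\emptyset}\Bigl(\sum_x\widehat g(p+x)\Bigr)\one_p(\eta).
\]
If $\eta$ equals $o$ off $W$, only patterns inside $W$ contribute to the right side. Their indicators are linearly independent on such configurations. The hypothesis therefore gives $\sum_x\widehat g(p+x)=0$ for every nonempty pattern $p$ inside $W$.

For each translation class of such patterns, choose a representative, and let $p^*$ be the representative of the class of $p$. Then
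\[
g-g(\oo)=\sum_{p\neq\emptyset}\widehat g(p)\,(\one_p-\one_{p^*}).
\]
Join $p^*$ to $p$ by a sequence of unit translations. This writes $\one_p-\one_{p^*}$ as a sum of terms $\pm(\one_{p'}\circ\tau_{e_i}-\one_{p'})$. Hence $g-g(\oo)$ is a divergence.

For the converse, it suffices by linearity to treat $g=f\circ\tau_{e_i}-f$ with $f$ local. Clearly $g(\oo)=0$. For finite $\eta$, the difference $f(\tau_x\eta)-f(\oo)$ vanishes for all but finitely many $x$, so the sum in \eqref{eq:finite} telescopes to zero. Likewise $\partial_y^\sigma\partial_z^{\sigma'}(f\circ\tau_x)$ vanishes for all but finitely many $x$, which gives \eqref{eq:mixed}.
\end{proof}

\section{The stationary measure of the ribbon dynamics}\label{app:ribbon}

\begin{proof}[Proof of Proposition \ref{prop:law}]
We use a graphical construction. Each site has a Poisson clock of rate one. Each ring carries four independent marks: a uniform element of $\Theta$, a uniform $a$-sign, a uniform $b$-sign, and a fair coin.

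At a ring at $x$, the variables $\theta_x$ and $b_x$ are set to the corresponding marks. If the new tile creates a link $y\to x$ and the coin shows heads, then $a_x$ is set to the current value of $b_y$. Otherwise $a_x$ is set to the $a$-mark. This produces the probabilities of Definition \ref{def:dyn}.

The state of $x$ is determined by its last ring and by the tile and $b$-marks of the last earlier ring at each neighbor. On any finite set, the initial configuration is therefore forgotten with probability tending to one. So the process is ergodic. Its stationary measure $\mu$ is the law at time $0$ of the construction run from time $-\infty$.

Let $t_x$ be the time of the last ring at $x$ before time $0$. These times are independent with a common continuous law. They are independent of the present tiles, which are independent and uniform.

Condition on all ring times, tile marks and coins. For $x\in\Lambda$, the present value of $b_x$ is the $b$-mark of the last ring at $x$. The present value of $a_x$ is either the $a$-mark of that ring or the $b$-mark of a specific ring at a neighbor. The $b$-mark of a ring can be copied by only one site, namely the one to which the tile of that ring points. Hence the $2|\Lambda|$ present signs in $\Lambda$ are distinct independent marks, with one kind of exception. The signs $a_x$ and $b_y$ are the same mark exactly when
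\begin{itemize}
\item $x,y\in\Lambda$ and there is a link $y\to x$ between the present tiles,
\item $t_y<t_x$, and
\item the coin of the last ring at $x$ shows heads.
\end{itemize}
Indeed, if $t_y>t_x$ or $y\notin\Lambda$, then any mark that $x$ copied from $y$ appears nowhere else among the present signs in $\Lambda$.

The conditional probability of a given assignment of signs is thus $4^{-|\Lambda|}\prod(1+b_ya_x)$, where the product is over these exceptional pairs. Distinct links end at distinct sites, so they use independent coins. Averaging over the coins and the ring times gives
\[
\mu(\eta_\Lambda)=|\Sigma|^{-|\Lambda|}\,\E\prod_{\substack{y\to x\\ y,x\in\Lambda}}\Bigl(1+\tfrac12\,b_ya_x\one\{t_y<t_x\}\Bigr).
\]
Different components involve disjoint sets of the independent variables $t_x$. The expectation therefore factorizes over the components, which is \eqref{eq:law}.
\end{proof}

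\end{document}
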